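\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\done}{\ $\blacksquare$\medskip}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
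\begin{center}
{\LARGE\bf Ergodic complex structures with marked points\\[2mm]
on hyperk\"ahler manifolds of $K3^{[n]}$ type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\hspace{0.05\linewidth}
\begin{minipage}[t]{0.85\linewidth}
{\bf Abstract}\\
Let $M$ be a K3 surface or a hyperk\"ahler manifold of $K3^{[n]}$ type.
By a theorem of Verbitsky, its mapping class group orbit is dense in the
Teichm\"uller space exactly when $\Re H^{2,0}(M)$ contains no non-zero
rational class. We lift this theorem to the universal family and all its
fibre powers, which are not homogeneous spaces. Under the same
assumption, \emph{every} configuration of distinct points of $M$ has a
dense orbit. Over such complex structures the only orbit closures are
therefore the diagonals. In particular, an upper semicontinuous
biholomorphic invariant takes the same value on all configurations of
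$k$ distinct points. The proof transfers Ratner theory from flat tori to
a neighbourhood of the Kummer locus.
\end{minipage}}

\tableofcontents

\section{Introduction}

\subsection{Orbits of the mapping class group: marked points}

Call a hyperk\"ahler manifold or a two-dimensional complex torus $M$
{\bf irrational} if $\Re H^{2,0}(M)\cap H^2(M,\Q)=0$. Verbitsky
(\cite{V-Acta}, corrected in \cite{V-err}) deduced from Ratner's theorem
that an irrational hyperk\"ahler manifold with $b_2\geq5$ occurs as an
arbitrarily small deformation of every manifold in its deformation
class. His classification of orbits underlies results on the Kobayashi
pseudometric (\cite{KLV}) and on the Oka property of K3 surfaces
(\cite{XZ}, \cite{OAI}).

This theorem does not say where a given point of $M$ goes. That is a
question about the action of the mapping class group on the universal
family, whose study was proposed in \cite{V-ICM}. The fibres are not
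homogeneous, and Ratner's theorem no longer applies. Our main result
answers the question for any number of points. We say that a
hyperk\"ahler manifold is {\bf of $K3^{[n]}$ type} if it is a deformation
of the Hilbert scheme of $n$ points on a K3 surface; $n=1$ is allowed.

\begin{theorem}\label{main}
Let $M$ and $Y$ be of $K3^{[n]}$ type, with $M$ irrational, and let
$\Y\to\Def(Y)$ be the Kuranishi family of $Y=Y_0$. Let
$x_1,\dots,x_k\in M$ be distinct points, and $y_1,\dots,y_k\in Y$
arbitrary points. Then there exist $t_j\to0$ in $\Def(Y)$ and
biholomorphisms $f_j:M\to Y_{t_j}$ such that $f_j(x_i)\to y_i$ in $\Y$
for all $i$.
\end{theorem}

In other words, the orbit of $(M,x_1,\dots,x_k)$ is dense in the $k$-th
fibre power of the universal family over a Teichm\"uller component. Both
hypotheses are necessary, the first one by \cite{V-err}. No genericity is
required of the points. They may lie on rational curves, or be periodic
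under $\Aut(M)$. For tori the statement is false, because torsion points
and linear relations give infinitely many invariant subfamilies.

The proof uses the {\bf Kummer locus}, formed by the Hilbert schemes of
Kummer surfaces. There the action is linear away from the exceptional
divisors. Two difficulties arise.

First, a limit of an orbit might lie in a subfamily which is invariant
only along the Kummer locus. We remove all such subfamilies with three
automorphisms which do not come from the torus (Sections \ref{sec-K3}
and \ref{sec-Hilb}).

Second, distinct points might collide whenever the complex structure
approaches the Kummer locus, and they might do so arbitrarily fast. To
separate them we apply an unbounded number of almost linear maps. The
distance to the Kummer locus is exactly conserved by these maps, and the
other errors are corrected at each step. The correction is possible
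because the linear action has only countably many orbit closures
(Proposition \ref{recurrence} and Section \ref{sec-sep}).

The closest earlier results are those of Cantat and Dujardin
(\cite{CD1}, \cite{CD2}) on large automorphism groups of a fixed
projective surface. They show, for example, that all orbits on a very
general Wehler surface are Zariski dense. The case $n=k=1$ of Theorem
\ref{main} is close to their work, although we do not use it. The
parallel problem for translation surfaces was studied by Apisa and Wright
(\cite{AW}). In Section \ref{sec-Hilb} we borrow an idea from
\cite{V-tri}: reduce to powers of maximal ideals, and exclude these by
means of the quadratic form on $H^2$.

\subsection{Preliminaries}

A {\bf hyperk\"ahler manifold} is a simply connected compact K\"ahler
manifold whose holomorphic 2-forms are the multiples of one symplectic
form $\sigma$. We write $q$ for the Beauville--Bogomolov--Fujiki form,
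and refer to \cite{Bea}, \cite{Huy} for the standard facts. The Kuranishi
family is universal at each point of its smooth base, and its period map
is a local isomorphism. In particular, an isomorphism between two fibres
extends to neighbourhoods of these fibres. The $k$-th fibre power of
$\Y$ is denoted by $\Y^k$.

For a K3 surface $S$ and $n\geq2$ we have
$H^2(S^{[n]},\Z)=H^2(S,\Z)\oplus\Z\delta$, where $2\delta$ is the class
of the exceptional divisor, and
\[
q(\alpha+b\delta)=\alpha^2-2(n-1)b^2 .
\]
For $n=1$ we put $\delta=0$. The Kummer surface of a torus $A$ is denoted
by $\Km(A)$, its exceptional curve over the origin by $E_0$, and the
image of a point $p\in A\setminus A[2]$ by $\bar p$. If $A$ is
irrational, so are $\Km(A)$ and $\Km(A)^{[n]}$.

The case $k=0$ of Theorem \ref{main} is Verbitsky's theorem. Indeed, by
\cite[Theorems 2.5 and 3.1]{V-err}, the orbit closure of $M$ maps onto
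the period space. It therefore contains all structures with trivial
Picard group in its Teichm\"uller component, since these are determined
by their periods. Such structures are dense.

For fixed $n$ we argue by induction on $k$. Fix $M$ and $x_1,\dots,x_k$
as in the theorem. Let $Z(Y)\subset Y^k$ be the set of all
$(y_1,\dots,y_k)$ for which its conclusion holds.

\begin{claim}\label{formal}
\begin{description}
\item[(i)] The sets $Z(Y)$ are preserved by biholomorphisms, and their
union is closed in any family.
\item[(ii)] If the theorem holds for $k-1$ points, then the projection
$Z(Y)\to Y^{k-1}$ forgetting the last point is surjective.
\item[(iii)] If $Z(Y)=Y^k$ for one irrational $Y$, then this is true for
all $Y$.
\end{description}
\end{claim}

{\bf Proof:} Part (i) follows from universality and a diagonal argument,
and (ii) from properness of $\Y\to\Def(Y)$. For (iii), apply the case
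$k=0$ to $Y$ and use (i). \done

\section{Tori with marked points and Ratner theory}

\subsection{Orbit closures}

Identify $\C^2$ with $\R^4$, and put
\[
G=SL(4,\R)\ltimes(\R^4)^m,\qquad
\Gamma=SL(4,\Z)\ltimes(\Z^4)^m,\qquad \X_m=G/\Gamma .
\]
A point of $\X_m$ is a lattice $L\subset\C^2$ of covolume 1 together with
$p=(p_1,\dots,p_m)\in(\C^2/L)^m$. The groups $H=SL(2,\C)$ and
$H^+=U(1)\cdot H$ act on $\X_m$, and their elements induce isomorphisms
of complex tori with marked points.

We call $p$ {\bf independent} if the $p_i$ are linearly independent over
$\Z$. We call it {\bf regular} if $2p_i\neq0$ and $p_i\neq\pm p_j$ for
$i\neq j$. Regular tuples form a dense open invariant set
$\X_m^\circ\subset\X_m$.

We use the following results of Ratner (\cite{R1}, \cite{R2}) and
Dani--Margulis (\cite[Proposition 2.1 and Theorem 2]{DM}).

\begin{theorem}\label{ratner}
Let $F$ be $H$ or a unipotent one-parameter subgroup $\{u_t\}\subset H$.
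\begin{description}
\item[(i)] The closure of $Fg\Gamma/\Gamma$ is a submanifold
$gG'\Gamma/\Gamma$, where $G'\supset g^{-1}Fg$ is a closed connected
subgroup in which $G'\cap\Gamma$ is a lattice. Only countably many
groups $G'$ occur.
\item[(ii)] Every forward orbit $\{u_ty\}_{t\geq0}$ is equidistributed in
the closure of $\{u_ty\}_{t\in\R}$, with respect to the homogeneous
probability measure.
\item[(iii)] If $u_ty$ is equidistributed in $\X_m$, $y_j\to y$ and
$T_j\to\infty$, then the segments $\{u_ty_j\}_{0\leq t\leq T_j}$ become
equidistributed in $\X_m$.
\end{description}
\end{theorem}

\begin{proposition}\label{dense}
Let $A=\C^2/L$ be irrational, $p\in A^m$ independent, and $c\in A$ a
point of finite order $N\geq1$. Then the closure of $H(L,p,c)$ in
$\X_{m+1}$ consists of all $(L',p',c')$ with $c'$ of order $N$. In
particular, $H(L,p)$ is dense in $\X_m$.
\end{proposition}

{\bf Proof. Step 1:} The double cover $SL(4,\R)\to SO^+(3,3)$ identifies
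$H^+\backslash SL(4,\R)$ with the space of oriented positive 2-planes in
$H^2(A,\R)$. By \cite[Theorem 2.5]{V-err}, $H^+L$ is dense in $\X_0$.
Hence $\overline{HL}$ has codimension at most 1. It is homogeneous, and
$SL(4,\R)$ has no subgroup of codimension 1, so $\overline{HL}=\X_0$.

{\bf Step 2:} Write $\overline{H(L,p)}=G''(L,p)$ with $G''\supset H$
connected. The map $\X_m\to\X_0$ is proper, so $G''$ maps onto
$SL(4,\R)$. The translations in its Lie algebra form an
$SL(4,\R)$-submodule $\R^4\otimes W$, with $W\subset\R^m$. By Whitehead's
lemma, $G''$ fixes a point of the affine space $\R^4\otimes(\R^m/W)$. This
point is the origin, because $H$ fixes no other. Thus
$G''=SL(4,\R)\ltimes(\R^4\otimes W)$.

The fibre of the orbit closure over $L$ is the compact manifold
$SL(L)p+\R^4\otimes W$. It is therefore a finite union of cosets of a
subtorus, and $W$ is rational. If a non-zero $a\in\Z^m$ annihilated $W$,
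the point $\sum a_ip_i$ would have a finite $SL(L)$-orbit, and so be
torsion. Hence $W=\R^m$.

{\bf Step 3:} The triples with $c'$ of order $N$ form a finite cover of
$\X_m$. It is connected, because $SL(4,\Z)$ is transitive on the points
of order $N$. The orbit closure is a closed submanifold of this cover,
and has full dimension by Step 2. \done

\begin{lemma}\label{generic-u}
Suppose that $Hy$ is dense in $\X_m$, and let
$E\subsetneq\mathfrak{sl}(2,\C)$ be a real subspace. Then there is a
nilpotent $\xi\notin E$ such that $\exp(t\xi)y$ is equidistributed in
$\X_m$.
\end{lemma}

{\bf Proof:} By Theorem \ref{ratner}, the nilpotents whose orbits are not
equidistributed lie in countably many subalgebras of
$\mathfrak{sl}(2,\C)$. These are proper, since $Hy$ is dense. The
non-zero nilpotents form a connected real analytic manifold spanning
$\mathfrak{sl}(2,\C)$. It cannot be covered by countably many proper
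subspaces. \done

\begin{lemma}\label{fibre}
Let $V$ be an algebraic representation of $H$, and $B\subset\PP V$ a
closed invariant subvariety. Let $\mathcal F\subset\X_m^\circ\times B$ be
closed and $H$-invariant. Suppose that $(y,b)\in\mathcal F$, where $Hy$ is
dense and $b$ is not fixed by $H$. Then $\mathcal F\supset\X_m^\circ\times
C$ for some irreducible complete curve $C\subset B$.
\end{lemma}

{\bf Proof:} Decompose $V=V^H\oplus V_1$, and write $b=[v_0+v_1]$ with
$v_1\neq0$. Choose $\xi$ as in Lemma \ref{generic-u}, with
$\xi v_1\neq0$. The non-constant terms of the polynomial
$\exp(t\xi)(v_0+v_1)$ lie in $V_1$. So $\exp(t\xi)b$ converges to a point
$b'\in\PP V_1$, which is not fixed by $H$. Equidistribution gives
$\mathcal F\supset\X_m^\circ\times\{b'\}$, and invariance gives
$\mathcal F\supset\X_m^\circ\times\overline{Hb'}$. The projective variety
$\overline{Hb'}$ has positive dimension. \done

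\subsection{Recurrence with expansion}

Fix a Riemannian metric on $\X_m$. The next statement applies to all
points of a closed ball, and returns them to its interior. This makes it
stable under small errors.

\begin{proposition}\label{recurrence}
Every $y_0\in\X_m$ is the centre of arbitrarily small closed balls
$\Delta$ with the following property. For every $y\in\Delta$, every
non-zero $v\in(\C^2)^n$ and every $\Lambda>0$, there is $h\in H^+$ with
$hy\in\operatorname{int}\Delta$ and $|hv|>\Lambda|v|$.
\end{proposition}

{\bf Proof. Step 1:} We show that $H^+$ has countably many orbit
closures. Fix one of the groups $G'$ of Theorem \ref{ratner}. An element
$g$ with $g^{-1}Hg\subset G'$ defines a homomorphism
$\mathfrak{sl}(2,\C)\to\operatorname{Lie}G'$. Homomorphisms from a
semisimple Lie algebra are locally rigid, so they form countably many
$G'$-conjugacy classes. Two elements defining the same homomorphism
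differ by a left factor from the centralizer of $H$ in $G$, which is
$U(1)$. So there are countably many sets $gG'\Gamma/\Gamma$ up to the
action of $U(1)$. Finally, $\overline{H^+y}=U(1)\overline{Hy}$.

{\bf Step 2:} Choose the radius $r$ of $\Delta$ different from the
distances from $y_0$ to these orbit closures. For $y\in\Delta$, the
distance from $y_0$ to $\overline{H^+y}$ is at most $r$, hence less than
$r$. So $h_0y\in\operatorname{int}\Delta$ for some $h_0\in H^+$. Choose a
unipotent subgroup $\{u_t\}\subset H$ which does not fix $h_0v$. Then
$|u_th_0v|\to\infty$. By Theorem \ref{ratner} (ii),
$u_th_0y\in\operatorname{int}\Delta$ for arbitrarily large $t$. \done

\section{Separation of points near the Kummer locus}\label{sec-sep}

In this section $k\geq2$ and $m=n(k-1)$. For $y=(L,p)\in\X_m^\circ$, put
$Y_y=\Km(\C^2/L)^{[n]}$. Divide $p$ into $k-1$ blocks of $n$ points. They
define reduced subschemes with disjoint supports, that is, a point
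\[
z(y)=(z_1(y),\dots,z_{k-1}(y))\in Y_y^{k-1}.
\]
For $v\in(\C^2)^n$, let $z_i(y,v)$ be the point obtained by adding $v$ to
the $i$-th block, whenever the new block is regular. The map
$v\mapsto z_i(y,v)$ is a chart near $z_i(y)$. An element $h\in H^+$
induces an isomorphism $\phi_h:Y_y\to Y_{hy}$, and
\begin{equation}\label{linear}
\phi_h(z_i(y,v))=z_i(hy,hv).
\end{equation}

\begin{proposition}\label{separation}
Suppose that $Hy_0$ is dense in $\X_m$, and that
$(z(y_0),z_i(y_0))\in Z(Y_{y_0})$ for some $i<k$. Then there is a
non-zero $w\in(\C^2)^n$ such that
\[
(z(y),z_i(y,sw))\in Z(Y_y)
\]
for every $y\in\X_m^\circ$ and all sufficiently small $s>0$.
\end{proposition}

{\bf Proof. Step 1:} We define a conserved quantity. Let $\Y$ be the
Kuranishi family of $Y_{y_0}$. Let $\Pi\subset H^2(Y_{y_0},\R)$ be the
span of $\delta$ and the 16 exceptional curves. It is negative definite,
and $\Pi^\perp$ is the second cohomology of the torus. Denoting by
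$\sigma_{t,\Pi}$ the component of the period $\sigma_t$ in
$\Pi\otimes\C$, put
\[
\rho(t)=-\frac{q(\sigma_{t,\Pi},\bar\sigma_{t,\Pi})}
{q(\sigma_t,\bar\sigma_t)}\geq0 .
\]
We regard $\rho$ also as a function on $\Y^{k-1}$. By local Torelli, for
$y$ near $y_0$ the manifold $Y_y$ is a fibre of $\Y$, and $y\mapsto z(y)$
is an open map to the submanifold $\{\rho=0\}\subset\Y^{k-1}$.

If $y$ and $hy$ are both near $y_0$, then $\phi_h$ extends to an
isomorphism between neighbourhoods of two fibres of $\Y$. Its action on
$H^2$ is locally constant. This action is an isometry preserving $\Pi$,
because $\phi_h$ comes from an isomorphism of tori. Therefore
\emph{the extension preserves $\rho$}.

{\bf Step 2:} Take a small ball $\Delta$ around $y_0$ as in Proposition
\ref{recurrence}. There is a compact set $\mathcal N\subset\Y^{k-1}$ with
\[
\mathcal N\cap\{\rho=0\}=z(\Delta),\qquad
z(\operatorname{int}\Delta)\subset\operatorname{int}\mathcal N .
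\]
For example, take a closed normal disc bundle of $\{\rho=0\}$ over
$z(\Delta)$. Fix a Hermitian metric on $\Y$, and let $d$ be the distance
in the fibres. We claim that for some $\epsilon>0$ and $C\geq2$ the
following holds.

\begin{quote}
$(*)$ Let $a=(a_1,\dots,a_{k-1})\in\mathcal N$, and let $a_k$ be a point
of the same fibre of $\Y$. Assume $\rho(a)<\epsilon$ and
$0<d(a_i,a_k)<\epsilon$. Then there is an isomorphism $\phi$ from this
fibre to a fibre of $\Y$ such that $\phi(a)\in\mathcal N$,
$\rho(\phi(a))=\rho(a)$, and
\[
2\,d(a_i,a_k)\leq d(\phi(a_i),\phi(a_k))\leq C\,d(a_i,a_k).
\]
\end{quote}

Otherwise, take a counterexample for each pair $\epsilon=1/j$, $C=j$.
Along a subsequence, the tuples $a$ converge to $z(y)$ for some
$y\in\Delta$. We may also assume that the directions from $a_i$ to $a_k$
converge to a unit vector $v\in T_{z_i(y)}Y_y=(\C^2)^n$. Over $\Delta$
the Hermitian and the flat norms on these tangent spaces are uniformly
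equivalent. So Proposition \ref{recurrence} and \eqref{linear} give $h$
such that $hy\in\operatorname{int}\Delta$ and $d\phi_h(v)$ has Hermitian
norm greater than 2. The extension of this one $\phi_h$ satisfies $(*)$
for all large $j$ in the subsequence, a contradiction.

{\bf Step 3:} By hypothesis, there are copies of $(M,x_1,\dots,x_k)$ in
$\Y^k$ converging to $(z(y_0),z_i(y_0))$. In each copy the $i$-th and the
$k$-th points are distinct, and along this sequence $\rho$ tends to 0.

Fix $0<\eta<\epsilon$. To each sufficiently late copy apply $(*)$
repeatedly, until the distance between these two points lies in
$[\eta,C\eta]$. The number of steps may be arbitrarily large. However,
the first $k-1$ points remain in $\mathcal N$, and $\rho$ does not
change. Passing to a limit, we find $y\in\Delta$ and a point
$(z(y),a_k)\in Z(Y_y)$ with $\eta\leq d(z_i(y),a_k)\leq C\eta$.

Now shrink $\Delta$, choosing $\eta$ small enough each time. We obtain
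sequences $y_j\to y_0$ and $v_j\to0$, with $v_j\neq0$, such that
\begin{equation}\label{nearby}
(z(y_j),z_i(y_j,v_j))\in Z(Y_{y_j}).
\end{equation}

{\bf Step 4:} We conclude by the usual unipotent drift argument. We may
assume that $v_j/|v_j|\to v$. By Lemma \ref{generic-u} there is a
nilpotent $\xi$ such that $w:=\xi v\neq0$ and the orbit of $y_0$ under
$u_t=1+t\xi$ is equidistributed.

Fix $0<s<s'$. By Theorem \ref{ratner} (iii), the points $u_ty_j$ with
$s\leq t|v_j|\leq s'$ become equidistributed in $\X_m$. Given $y$, we let
$s'\to s$ and find, along a subsequence, times $t_j$ with
$u_{t_j}y_j\to y$ and $t_j|v_j|\to s$. Then $u_{t_j}v_j\to sw$. For small
$s$ the point $z_i(y,sw)$ is defined. The assertion now follows from
\eqref{linear}, \eqref{nearby} and Claim \ref{formal} (i). \done

\section{K3 surfaces}\label{sec-K3}

\subsection{Two non-linear automorphisms of Kummer surfaces}

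The families of tori used below have period domains attached to lattices
of signature $(2,3)$ or $(2,2)$. In such a domain the planes containing a
given non-zero vector form a closed nowhere dense set. Hence irrational
members are dense.

\begin{lemma}\label{quartic}
There exist an irrational torus $A$, an involution $g$ of $\Km(A)$, and a
symmetric curve $D\subset A$ with the following properties.
\begin{description}
\item[(i)] The curve $g(E_0)$ is the strict transform of $D/\pm1$, and
$g$ preserves the other exceptional curves.
\item[(ii)] The singular locus of $D$ is $\{0\}$, and $D\cap A[2]=\{0\}$.
\item[(iii)] On $U=A\setminus(D\cup A[2])$, the map $g$ lifts locally to
a map $\tilde g$ with values in $A$, unique up to sign. In flat
coordinates $\det d\tilde g=\pm1$. The real analytic function
$\psi=\operatorname{tr}(d\tilde g^*d\tilde g)$ on $U$ tends to infinity
at each point of $D\setminus\{0\}$.
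\end{description}
\end{lemma}

{\bf Proof:} Let $A$ be an irrational Jacobian of a genus 2 curve. Then
$A/\pm1$ is a quartic in $\PP^3$ with 16 nodes, and it contains no line.
Let $g$ be the classical covering involution of the projection from the
node 0. If $\theta$ is the hyperplane class, the projection is given by
$|\theta-E_0|$.

The projection maps $E_0$ isomorphically onto a conic. Since the quartic
contains no line, the only contracted curves are the other 15 exceptional
curves, and their images are distinct points off the conic. So $g$
preserves each of them, and $E_0+g(E_0)\sim2(\theta-E_0)$. The smooth
curve $g(E_0)\sim2\theta-3E_0$ is disjoint from these 15 curves and has
intersection number 6 with $E_0$. The corresponding curve $D\subset A$
therefore has multiplicity 6 at the origin and is smooth elsewhere.

The involution $g$ multiplies $\sigma$ by $\pm1$, which gives the
determinant. Near a point of $E_0$, suitable linear coordinates of $A$
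have the form $(\sqrt u,v\sqrt u)$, where $(u,v)$ are coordinates on
$\Km(A)$. Since $u\circ g$ is a reduced local equation of $D$, the
function $\psi$ is comparable to $|u\circ g|^{-1}$. \done

\begin{lemma}\label{product}
For every $N\geq3$ there exist an irrational torus $A$ and a point
$c\in A$ of order $N$ such that the closure of $\Aut(\Km(A))\cdot\bar c$
meets an exceptional curve.
\end{lemma}

{\bf Proof:} Take an irrational product $A=E\times E'$ of the curves
$y^2=P(x)$ and $y'^2=Q(x')$. Let $e_i$ and $e_j'$ be the roots of the
cubics $P$ and $Q$. Putting $t=y/y'$, we see that $\Km(A)$ is birational
to the surface $P(x)=t^2Q(x')$. The line $C_i=\{t=0,\ x=e_i\}$
corresponds to the image of $\{(e_i,0)\}\times E'$.

For fixed $t$ the equation defines a plane cubic through $(e_2,e'_j)$.
Projection from this point gives a birational involution $g_j$ of the
surface, hence an automorphism of $\Km(A)$. For $t=0$ the cubic is
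$C_1\cup C_2\cup C_3$, and $g_j$ exchanges $C_1$ and $C_3$. It maps $C_1$
to $C_3$ by
\[
x'\mapsto e_j'+\lambda(x'-e_j'),\qquad
\lambda=\frac{e_3-e_2}{e_1-e_2}\neq0,1 .
\]
So $g_2g_1$ acts on $C_1$ as the non-trivial translation by
$(\lambda^{-1}-1)(e_1'-e_2')$. All its orbits converge to the point
$x'=\infty$, which lies on an exceptional curve.

Take $c=(0,c')$ with $c'$ of order $N$. Translation by a 2-torsion point
is an automorphism of $\Km(A)$, and one such translation moves $\bar c$
into $C_1$. \done

\subsection{Proof of Theorem \ref{main} for $n=1$}

By Proposition \ref{dense} and Claim \ref{formal}, it suffices to find an
irrational torus $A$ and an independent $p\in A^k$ with
$\bar p\in Z(\Km(A))$.

Start with any irrational $A$ and independent $p_1,\dots,p_{k-1}\in A$.
By Claim \ref{formal} (ii), $Z(\Km(A))$ contains a point
$(\bar p_1,\dots,\bar p_{k-1},z)$.

\medskip
{\bf Step 1:} Suppose that $z$ lies on an exceptional curve. Translating
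by a 2-torsion point, we may assume $z\in E_0=\PP(\C^2)$. Lemma
\ref{fibre} with $B=\PP^1$ shows that $Z(K)\supset K^{k-1}\times E_0$ for
every Kummer surface $K$. For the surface of Lemma \ref{quartic} we get
$Z(K)\supset K^{k-1}\times g(E_0)$. This set contains the image of an
independent tuple, since $D$ has non-torsion points.

\medskip
{\bf Step 2:} Now let $z=\bar p_k$. We may assume that $p_1,\dots,p_k$
are dependent. Then $\sum a_ip_i$ has finite order $N$ for some primitive
$a\in\Z^k$ with $a_k\neq0$. Complete $a$ to a basis of $\Z^k$ and apply
Proposition \ref{dense}. We find that for every torus $A'$ and every
$c\in A'$ of order $N$, the set $Z(\Km(A'))$ contains the image of
\[
R=\Big\{p'\in A'^k\ \Big|\ \sum a_ip'_i=c\Big\},
\]
wherever this image is defined. The variety $R$ is isomorphic to
$A'^{k-1}$, hence connected.

Suppose that $a_k$ is the only non-zero coefficient, so that $N\geq3$.
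Choose $A'$ and $c$ as in Lemma \ref{product}, and put $K=\Km(A')$. The
set of $z'\in K$ with $K^{k-1}\times\{z'\}\subset Z(K)$ is closed,
is $\Aut(K)$-invariant, and contains $\bar c$. It therefore meets an
exceptional curve, and Step 1 applies.

\medskip
{\bf Step 3:} Suppose that $a_i\neq0$ for some $i<k$. Take $A'$, $g$, $D$
and $U$ as in Lemma \ref{quartic}. Each projection $R\to A'$ is
surjective, so $R\cap U^k$ is dense in $R$. On a small open subset of it,
choose a lift $\tilde g_l$ of $g$ in each coordinate.

If some tuple $(\tilde g_1(p'_1),\dots,\tilde g_k(p'_k))$ is independent,
we are done. Otherwise, by Baire's theorem, one non-trivial integer
relation $\sum b_l\tilde g_l(p'_l)=0$ holds on an open subset of $R$.
Differentiating along $R$, we obtain
\[
b_l\,d\tilde g_l(p'_l)=a_lT(p')\qquad(1\leq l\leq k)
\]
for a matrix $T(p')$, which is invertible because some $b_l\neq0$. Taking
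determinants gives $|b_i/a_i|=|b_k/a_k|\neq0$. Hence
\begin{equation}\label{psi}
\psi(p_i')=\psi(p_k').
\end{equation}
By analytic continuation, this holds at all points of $R$ with
$p'_i,p'_k\in U$.

If a third coefficient were non-zero, the pair $(p_i',p_k')$ would be
arbitrary. This is impossible, because $\psi$ is not constant. So $a_i$
and $a_k$ are coprime, and the relation is parametrized by
\[
p'_i=a_ks+c_i,\qquad p_k'=-a_is+c_k,\qquad s\in A'.
\]
By \eqref{psi} and Lemma \ref{quartic} (iii), the preimages of $D$ under
these two \'etale maps agree outside a finite set, and so they coincide.
Their singular loci are the two preimages of the origin, which have
$a_k^4$ and $a_i^4$ points. It follows that $|a_i|=|a_k|=1$, and that
$p_i'=0$ if and only if $p_k'=0$. Thus $c=0$ and $N=1$. For our original
tuple this means $z=\bar p_i$.

\medskip
{\bf Step 4:} If $z=\bar p_i$, Proposition \ref{separation} allows us to
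replace $z$ by the image of $p_i+sw$, for any small $s>0$. The resulting
tuple is independent for all but countably many $s$. \done

\section{Hilbert schemes of points}\label{sec-Hilb}

From now on $n\geq2$, and Theorem \ref{main} is known for K3 surfaces.

\subsection{An automorphism moving the exceptional divisor}

\begin{lemma}\label{involution}
There exist a projective irrational Kummer surface $K=\Km(A)$ and an
automorphism $g$ of $Y=K^{[n]}$ such that $g^*\delta\neq\pm\delta$.
\end{lemma}

{\bf Proof:} By \cite{Cat}, for every $n\geq2$ there is a projective K3
surface $S$ of Picard rank one such that $S^{[n]}$ has an involution $g$
not induced from $S$. By \cite{BS}, such an automorphism does not
preserve the exceptional divisor. This divisor is effective and rigid, so
$g^*\delta\neq\pm\delta$.

The involution acts as $\pm1$ on the transcendental lattice. By local
Torelli, it extends to $S'^{[n]}$ for all nearby polarized deformations
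$S'$ of $S$. Kummer surfaces are dense among these (\cite{PS}). Choose
one, and deform it keeping the polarization and the 16 exceptional
classes of type $(1,1)$. The orthogonal complement of these classes has
signature $(2,3)$, so we can reach an irrational Kummer surface. \done

We also recall Mumford's description of the induced 2-form (\cite{Mum}).
Let $f:T\to S^{[n]}$ be a morphism from a smooth variety. Suppose that
locally on $T$ the associated cycle is $\sum\mu_js_j$, where the $s_j$
are holomorphic maps to $S$. Then
\begin{equation}\label{trace}
f^*\sigma=\sum\mu_j\,s_j^*\sigma_S .
\end{equation}

\subsection{Configurations with maximal support}

The {\bf support} of $z=(z_1,\dots,z_k)\in(S^{[n]})^k$ is the union
$\{s_1,\dots,s_m\}$ of the supports of the subschemes $z_i$. The {\bf
type} of $z$ is the matrix $\mu$ whose entry $\mu_{ij}$ is the length of
$z_i$ at $s_j$. We call $z$ {\bf fat} if each $z_i$ is defined at each
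point by a power of the maximal ideal.

\begin{proposition}\label{maximal}
Let $m$ be the largest cardinality of the support of a point of
$Z(S^{[n]})$, where $S$ runs over the irrational K3 surfaces. In any
configuration attaining this maximum, the subschemes $z_i$ are reduced,
and any two of them are equal or disjoint.
\end{proposition}

{\bf Proof. Step 1:} The conclusion depends only on the type $\mu$ of the
configuration. Apply Theorem \ref{main} to $(S,s_1,\dots,s_m)$. The
relative Hilbert scheme is proper, and the Hilbert--Chow map is
continuous. So for any K3 surface $S'$ and any $m$ distinct points on it,
$Z(S'^{[n]})$ contains a configuration of type $\mu$ supported at these
points.

We work with $K$, $Y$ and $g$ from Lemma \ref{involution}, and let $g$
act diagonally on $Y^k$. It preserves $Z(Y)$, and multiplies the
form $\Omega=\sum_i\operatorname{pr}_i^*\sigma$ by a non-zero constant.
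The following remark is used twice.

\begin{quote}
$(**)$ Let $f:T\to Y^k$ be a morphism from a smooth irreducible variety,
with $f(T)\subset Z(Y)$ and $f^*\Omega$ of generic rank $2m$. Then near a
general point of $T$ the support consists of $m$ points. They define a
submersion to $K^m$, whose fibres are tangent to $\ker f^*\Omega$.
\end{quote}

Indeed, the general support has $m'\leq m$ points. By \eqref{trace},
$f^*\Omega$ is locally the pullback of a symplectic form on $K^{m'}$, and
$(**)$ follows by comparing ranks.

\medskip
{\bf Step 2:} We show that any $z\in Z(Y)$ supported at the images of $m$
independent points of $A$ is fat.

Using flat coordinates at these points, regard the local ideals of $z$ as
a point $b$ of a product $B$ of punctual Hilbert schemes of $(\C^2,0)$.
The variety $B$ has an $H$-equivariant Pl\"ucker embedding. The spaces of
homogeneous polynomials of given degrees are pairwise non-isomorphic
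irreducible $H$-modules. So the only invariant ideals of finite colength
are the powers of the maximal ideal.

Suppose that $z$ is not fat. Then $b$ is not fixed, and Lemma \ref{fibre}
gives a complete curve $C\subset B$. After normalizing $C$, we obtain a
morphism
\[
f:A^m_{\rm reg}\times C\longrightarrow Y^k
\]
with image in $Z(Y)$, where $A^m_{\rm reg}$ is the set of regular tuples.
By \eqref{trace}, $f^*\Omega$ has rank $2m$ and kernel $TC$. Applying
$(**)$ to $g\circ f$, we see that the support of $g f(p,\cdot)$ is
constant for general $p$.

Some component of $f(p,\cdot)$ is non-constant. Its image is a curve in
$Y$ such that both this curve and its image under $g$ are contracted by
the Hilbert--Chow map. The classes vanishing on a contracted curve form
exactly the hyperplane $H^2(K)=\delta^\perp$. So $g^*$ preserves
$\delta^\perp$, contrary to Lemma \ref{involution}.

\medskip
{\bf Step 3:} By Steps 1 and 2, $Z(Y)$ contains the closure $V_\mu$ of
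the set of fat configurations of type $\mu$, since independent tuples are
dense. Divide the columns of $\mu$ into classes of equal columns, of
sizes $m_1,\dots,m_r$. Then there is a birational map
\[
\iota:W=K^{[m_1]}\times\dots\times K^{[m_r]}\dashrightarrow V_\mu .
\]
By $(**)$, the general point of $g(V_\mu)$ has $m$ support points, which
vary in an open subset of $K^m$. Let $\mu'$ be its type. Step 2 shows
that $g(V_\mu)\subset V_{\mu'}$, and both varieties have dimension $2m$.
So $g$ induces a birational map $\phi:W\dashrightarrow W'$ with
$\iota'\phi=g\iota$.

Both $W$ and $W'$ have trivial canonical bundle, so $\phi$ is an
isomorphism in codimension 1. The degenerate holomorphic 2-forms on $W$
form the union of the coordinate hyperplanes in $H^{2,0}(W)=\C^r$.
Hence $\phi$ matches the symplectic forms of the factors up to scalars,
and it matches their kernels. After renumbering, $\phi$ is therefore a
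product of birational maps
$\phi_a:K^{[m_a]}\dashrightarrow K^{[m_a]}$. Each $\phi_a^*$ is an
isometry of $H^2$ (\cite{Huy}).

\medskip
{\bf Step 4:} Fix $i$ and $a$ such that the common entry $\ell$ of the
$a$-th class of columns in row $i$ is non-zero. Then $\ell=e(e+1)/2$,
where $e$ is the exponent of the maximal ideal. Let
$\beta:H^2(Y)\to H^2(K^{[m_a]})$ be the $a$-th component of
$(\operatorname{pr}_i\iota)^*$. We claim that
\begin{equation}\label{restriction}
\beta(\alpha+b\delta)=\ell\alpha+\kappa b\,\delta,\qquad
\kappa=1^2+\dots+e^2=\frac{\ell(2e+1)}3 .
\end{equation}
Classes $\alpha\in H^2(K)$ come from the symmetric product, which gives
the first term.

For the second term, $-\delta$ is the first Chern class of the
tautological bundle, with fibres $H^0(\mathcal O_z)$. Collisions of points
from different factors of $W$ have codimension 2 and can be ignored. Away
from collisions the bundle is a sum of jet bundles of $K$. Their
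determinants are powers of the canonical bundle, so $\sigma_K$
trivializes the square of the determinant. It remains to find the order
of this trivialization along the exceptional divisor of $K^{[m_a]}$, if
$m_a\geq2$.

In local coordinates $(x,y)$, let the colliding points be $(0,0)$ and
$(\tau,0)$. The exceptional divisor has equation $\tau^2=0$. The ideal of
the union of the two fat points is $(y,x(x-\tau))^e$. For all $\tau$,
including $\tau=0$, its quotient has the basis
\[
x^uy^v,\qquad 0\leq v<e,\quad 0\leq u<2(e-v).
\]
For fixed $v$, evaluation of these monomials on the jets at the two
points is a confluent Vandermonde matrix. Its determinant is a non-zero
multiple of $\tau^{(e-v)^2}$. Thus the trivialization of the squared
determinant has a pole of order $\kappa$ along the exceptional divisor.
This divisor has class $2\delta$, which proves \eqref{restriction}.

\medskip
{\bf Step 5:} Define $\beta'$ and $\ell'$ in the same way from $\mu'$.
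Since $\phi$ is an isomorphism in codimension 1, we have
$\beta g^*=\phi_a^*\beta'$. Comparing the norms of the images of $\sigma$
gives $\ell'=\ell$, so $\beta'=\beta$. Hence the quadratic form
$q\circ\beta$ is $g^*$-invariant. The same is then true of
\[
(q\circ\beta-\ell^2q)(\alpha+b\delta)
=2b^2\big(\ell^2(n-1)-\kappa^2(m_a-1)\big).
\]
If this form were non-zero, $g^*$ would preserve its kernel
$\delta^\perp$. So it vanishes. As $(2e+1)^2=8\ell+1$, we get
\[
0=9(n-1)-(8\ell+1)(m_a-1)=9(n-\ell m_a)+(\ell-1)(m_a+8).
\]
The subscheme $z_i$ has length $n$, so $n\geq\ell m_a$. Both terms on the
right are therefore non-negative, and $\ell=1$, $m_a=n$.

Thus each $z_i$ is the reduced subscheme supported on a single class of
columns. \done

\subsection{Proof of Theorem \ref{main} for $n\geq2$}

By Proposition \ref{maximal}, $m$ is a positive multiple of $n$, and by
Claim \ref{formal} (ii), $m\geq n(k-1)$.

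Suppose that $m=n(k-1)$, so that $k\geq2$. Choose $y\in\X_m^\circ$ given
by an irrational torus and an independent tuple. By Claim \ref{formal}
(ii), there is a point $(z(y),z_k)\in Z(Y_y)$. Its support is maximal, so
Proposition \ref{maximal} gives $z_k=z_i(y)$ for some $i<k$. This holds
for every such $z_k$. On the other hand, Proposition \ref{separation}
now produces infinitely many possible values $z_k=z_i(y,sw)$. This is a
contradiction.

Hence $m=nk$. By Step 1 of Proposition \ref{maximal}, $Z(K^{[n]})$
contains all configurations with $nk$ distinct support points. These are
dense, so $Z(K^{[n]})=(K^{[n]})^k$. Claim \ref{formal} (iii) finishes the
proof. \done

\section{Applications: invariant sets, pointwise invariants and packings}

Fix $n\geq1$. All manifolds in this section are of $K3^{[n]}$ type. A
{\bf diagonal} in a fibre power is a subset defined by a collection,
possibly empty, of equations $x_i=x_j$.

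\begin{corollary}
Let $\mathcal F$ be a closed subset of the $k$-th fibre power of the
universal family over a Teichm\"uller component, invariant under the
mapping classes preserving this component. Then there is a union of
diagonals which coincides with $\mathcal F$ over every irrational complex
structure.
\end{corollary}

{\bf Proof:} Apply Theorem \ref{main} to the distinct entries of a tuple
lying over an irrational structure. Its orbit closure is the smallest
diagonal containing it. \done

\begin{corollary}
Let $\Phi(Y,y_1,\dots,y_k)$ be a biholomorphic invariant of manifolds with
$k$ distinct marked points, upper semicontinuous in families. Then $\Phi$
equals its infimum at every configuration on every irrational manifold.
\end{corollary}

{\bf Proof:} By Theorem \ref{main} and semicontinuity,
$\Phi(M,x)\leq\Phi(Y,y)$ for irrational $M$ and all $(Y,y)$. \done

This applies, for instance, to any upper semicontinuous invariant of the
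blow-up of $M$ at $k$ distinct points. It is enough to show that a
non-negative invariant of this kind vanishes for one configuration on one
manifold.

A {\bf holomorphic symplectic packing} (\cite{V-ICM}) is a collection of
holomorphic symplectic embeddings of standard balls in $\C^{2n}$, with
disjoint images.

\begin{corollary}
Suppose that $(Y,\sigma_Y)$ has a holomorphic symplectic packing with
radii $r_1,\dots,r_k$. Let $(M,\sigma_M)$ be irrational and of the same
volume. Then $M$ has a packing with any radii $r_i'<r_i$, centred at any
$k$ prescribed distinct points.
\end{corollary}

{\bf Proof:} Each ball has a Stein neighbourhood in the Kuranishi family
of $Y$ (\cite{Siu}), to which its coordinate functions extend. Normalize
the symplectic forms of the fibres to have constant volume. After a
slight shrinking, we get disjoint charts on the nearby fibres, which can
be centred at any points close to the original centres. Moser's argument,
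with the radial primitive, corrects them to symplectic charts with the
same centres. By Theorem \ref{main}, one of these pointed fibres is $M$
with the prescribed points. The two symplectic forms differ by a constant
of modulus 1, which is absorbed by rotating the balls. \done

\begin{remark}
We do not treat the other deformation types, nor marked points over the
closed and the intermediate orbits of \cite{V-err}. For generalized
Kummer manifolds the statement itself must change. Their automorphisms
acting trivially on $H^2$ persist under all deformations, so the fixed
loci and the graphs of these automorphisms give further invariant
subfamilies.
\end{remark}

\end{document}
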